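\documentclass[12pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Eg}{\mathcal E}
\newcommand{\pa}{\partial}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{An energy proof of the exponential decay of superconductivity
under strong electric currents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Almog, Helffer and Pan showed that, for a superconducting wire carrying a
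strong current and for large $\kappa$, the Ginzburg-Landau order parameter
is exponentially small where the magnetic field of the normal state exceeds
the bulk critical field. We give a short proof of this result for both
steady and time-dependent solutions. It rests on energy inequalities,
Ladyzhenskaya's inequality and Gronwall's lemma, and needs no elliptic or
parabolic regularity estimates. The same argument extends the
time-dependent result to the insulating boundary and to a wide range of
conductivities.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:1}

A two-dimensional superconducting wire $\Omega$, fed by a current through
its boundary, is described by the time-dependent Ginzburg-Landau system
\begin{subequations}\label{eq:GL}
\begin{alignat}{2}
 \pa_t\psi-\nabla_{\kappa A}^2\psi+i\kappa\phi\psi
   &=\kappa^2(1-|\psi|^2)\psi &\quad&\text{in }(0,\infty)\times\Omega\,,\\
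 \frac1c(\pa_tA+\nabla\phi)+\curl^2A
   &=\frac1\kappa\Im(\bar\psi\nabla_{\kappa A}\psi)
   &&\text{in }(0,\infty)\times\Omega\,,\\
 \psi&=0 &&\text{on }(0,\infty)\times\pa\Omega_c\,,\\
 \nabla_{\kappa A}\psi\cdot\nu&=0 &&\text{on }(0,\infty)\times\pa\Omega_i\,,\\
 \pa_\nu\phi&=-c\kappa J &&\text{on }(0,\infty)\times\pa\Omega\,,\\
 \frac1{|\pa\Omega|}\int_{\pa\Omega}\curl A\,ds&=\kappa h_{ex}
   &&\text{on }(0,\infty)\,.
\end{alignat}
\end{subequations}
The unknowns are the order parameter $\psi$ and the magnetic and electric
potentials $A$ and $\phi$. The data are the Ginzburg-Landau parameter
$\kappa\ge1$, the ratio $c=\kappa^2/\sigma>0$, where $\sigma$ is the normal
conductivity, the current $J$ and the constant $h_{ex}$. We write
$\nabla_{\kappa A}=\nabla-i\kappa A$, $\nabla_\perp=(\pa_2,-\pa_1)$ and
$\curl^2=\nabla_\perp\curl$. We work in the Coulomb gauge, in which
$\Div A=0$ in $\Omega$ and $A\cdot\nu=0$ on $\pa\Omega$.

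The setting is that of Almog, Helffer and Pan \cite{AHP}. The domain is
bounded and simply connected, and satisfies the following conditions.
\begin{itemize}
\item[(R1)] $\pa\Omega$ consists of four corners and four open arcs of class
$C^3$. Near each corner the two arcs are straight and form an interior angle
$\pi/2$.
\item[(R2)] Two opposite arcs form the conducting part $\pa\Omega_c$. The
other two, $\pa\Omega_{i,1}$ and $\pa\Omega_{i,2}$, form the insulating part
$\pa\Omega_i$.
\end{itemize}
The current and $h_{ex}$ do not depend on $\kappa$, and
\begin{equation}\label{eq:J}
 J\in C^2(\overline{\pa\Omega_c})\,,\qquad J=0\ \text{ on }\pa\Omega_i\,,\qquad
 \int_{\pa\Omega}J\,ds=0\,.
\end{equation}

In the normal state $\psi\equiv0$ the magnetic field is $\kappa B_n$, where
\begin{equation}\label{eq:Bn}
 \Delta B_n=0\ \text{ in }\Omega\,,\qquad \pa_\tau B_n=J\ \text{ on }\pa\Omega\,,
 \qquad \frac1{|\pa\Omega|}\int_{\pa\Omega}B_n\,ds=h_{ex}\,.
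\end{equation}
Being the harmonic extension of a Lipschitz function, $B_n$ belongs to
$C(\overline\Omega)\cap H^1(\Omega)$. It takes a constant value $h_j$ on
$\pa\Omega_{i,j}$, and we assume, as in \cite{AHP}, that
\begin{equation}\label{eq:h}
 h_1<0<h_2\,.
\end{equation}
The field induced by the superconductor is
\begin{equation}\label{eq:b}
 b=\curl A-\kappa B_n\,.
\end{equation}
The normal component of (\ref{eq:GL}b) on $\pa\Omega$ reads
$\pa_\tau\curl A=\kappa J$. Hence (\ref{eq:GL}e,f) amount to the condition
$b=0$ on $\pa\Omega$ (see \cite{Tice} and \cite[\S2.1]{AH}). Accordingly, a
\emph{solution} means a weak solution with
\begin{equation}\label{eq:class}
\begin{gathered}
 \psi,\,A\in L^\infty_\loc([0,\infty);H^1)\cap H^1_\loc([0,\infty);L^2)\,,\\
 \phi\in L^2_\loc([0,\infty);H^1)\,,\qquad b\in L^2_\loc([0,\infty);H^1_0)\,.
\end{gathered}
\end{equation}
This class contains the global solutions constructed in \cite{AH} and the
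$H^1$ steady states considered in \cite{AHP}.

Without current, the decay of $\psi$ in regions of high magnetic field is a
classical part of the theory of surface superconductivity. We refer to
\cite{FH} for constant fields and to \cite{HK15,HK17} for variable ones. In
that case the evolution has a Lyapunov functional and solutions converge to
equilibria \cite{FT}. A current destroys this structure. Almog and Helffer
\cite{AH} proved that a sufficiently strong current drives every solution to
the normal state. Below that regime, it was shown in \cite{AHP} that $\psi$
is exponentially small in the sets
\begin{displaymath}
 \omega_j=\{x\in\Omega\,:\,(-1)^jB_n(x)>1\}\,,\qquad j=1,2\,.
\end{displaymath}
Our purpose is to give a simpler proof of this fact.

Let $\Theta_0\approx0.59$ be the de Gennes constant (see
\eqref{eq:deGennes}). For $|h_j|>1$ we add to $\omega_j$ the part of the
boundary up to which the decay holds, by setting
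\begin{equation}\label{eq:omega}
 \widehat\omega_j=
 \begin{cases}
 \{x\in\Omega\cup\pa\Omega_c\,:\,(-1)^jB_n(x)>1\}&\text{if }1<|h_j|\le1/\Theta_0\,,\\
 \{x\in\overline\Omega\,:\,(-1)^jB_n(x)>1\}&\text{if }|h_j|>1/\Theta_0\,.
 \end{cases}
\end{equation}
This set is relatively open in $\overline\Omega$. In the second case it
contains $\pa\Omega_{i,j}$ and its two corners. By \eqref{eq:h} it never
meets the closure of the other insulating arc.

We begin with steady states.

\begin{theorem}\label{thm:steady}
Let $|h_j|>1$ and let $K\subset\widehat\omega_j$ be compact. There are
positive constants $C$, $\alpha$, $\kappa_0$, depending only on $\Omega$,
$J$, $h_{ex}$ and $K$, such that for all $\kappa\ge\kappa_0$ and $c>0$ every
time-independent solution of \eqref{eq:GL} satisfies
\begin{equation}\label{eq:steady}
 \int_K|\psi|^2\,dx\le Ce^{-\alpha\kappa}\,.
\end{equation}
\end{theorem}

The same bound holds for the evolution problem at large times.

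\begin{theorem}\label{thm:time}
Let $j$ and $K$ be as in Theorem \ref{thm:steady}, and let $\Lambda\ge1$.
There are positive constants $C$, $\alpha$, $\kappa_0$, depending only on
$\Omega$, $J$, $h_{ex}$, $K$ and $\Lambda$, such that for all
$\kappa\ge\kappa_0$ and $\Lambda^{-1}\le c\le\Lambda\kappa^2$ every solution
of \eqref{eq:GL} with $\|\psi(0,\cdot)\|_\infty\le1$ satisfies
\begin{equation}\label{eq:time}
 \limsup_{t\to\infty}\int_K|\psi(t,x)|^2\,dx\le Ce^{-\alpha\kappa}\,.
\end{equation}
\end{theorem}

These are Theorems 1.1 and 1.3 of \cite{AHP}. The latter is stated there for
$c=1$ and away from $\pa\Omega_i$. Theorem \ref{thm:time} also covers the
case of a fixed conductivity $\sigma$, and it reaches the insulating boundary
when $|h_j|>1/\Theta_0$.

\begin{remark}\label{rem:sets}
In \cite{AHP} the compact sets are taken in $\omega_j\cup\pa\Omega_c$, or,
for steady states with $|h_j|>1/\Theta_0$, in $\overline{\omega_j}$. Read
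literally, this lets $K\cap\Omega$ accumulate on the threshold
$\{(-1)^jB_n=1\}$. The proofs given there \cite[Propositions 3.3, 3.4 and
4.6]{AHP} work in $\{(-1)^jB_n>1+\delta\}$ with $\delta>0$ fixed, so they
yield exponential decay only at a positive distance from the threshold. We
read the theorems in this sense, and \eqref{eq:omega} then covers all the
sets in question, up to null sets. We claim no exponential bound at the
threshold itself.
\end{remark}

As in \cite{AHP}, the proof is an Agmon estimate \cite{Agmon}, and the
obstacle is the induced field $b$. In \cite{AHP} it is bounded in $L^\infty$
with respect to $x$. For steady states this takes $W^{1,p}$ and $W^{2,p}$
estimates in a domain with corners, and the spectral input is adapted from
the corner analysis of \cite{BD}. For the evolution problem it takes a
preliminary algebraic decay estimate, parabolic $H^2$ estimates, the
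$W^{1,p}$ theory of \cite{Byun}, and three iterations in time. We know of no
other proof.

Here no pointwise bound on $b$ is needed. We show that $b$ lowers the
magnetic ground state energy by at most $C\|b\|_4^4$, apart from a small
multiple of $\kappa^2$, with $C$ independent of $\kappa$. In two dimensions
the basic energy inequality bounds the time averages of exactly this
quantity. The induced field therefore costs only a bounded factor in
Gronwall's lemma. The electric potential drops out of every computation.

The individual tools are known. In the variational setting, the induced field
has been absorbed by means of the H\"older, Sobolev and diamagnetic
inequalities in \cite[\S4]{FK} (see also \cite{BF}), where a preliminary
decay estimate makes it small in $L^2$. Our energy inequality is a variant of
\cite[Lemma 5.3]{AH}. The boundary coordinates and the localization are those
of \cite{LP,HM,BF}, and the extension by zero across a Dirichlet side is an
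idea of Dauge recorded in \cite[Lemma 2.1]{AHP}. The pairing of the $L^4$
inequality with Gronwall's lemma is borrowed from the uniqueness theory for
the planar Navier-Stokes equations \cite{Lad,LiPr}.

Section \ref{sec:2} contains the lower bound for the magnetic Laplacian. In
Section \ref{sec:3} we derive two differential inequalities and read off
Theorem \ref{thm:steady}. In Section \ref{sec:4} we integrate them in time to
obtain Theorem \ref{thm:time}.

\section{Lower Bounds for the Magnetic Laplacian}\label{sec:2}

We denote the $L^p$ norm by $\|\cdot\|_p$. For $A\in H^1(\Omega,\R^2)$ and
$u\in H^1(\Omega,\C)$ we set
\begin{displaymath}
 Q(u)=\|\nabla_{\kappa A}u\|_2^2\,.
\end{displaymath}
Four standard facts will be used (see \cite{FH}). First, expanding
$\|(\pa_1-i\kappa A_1)u\pm i(\pa_2-i\kappa A_2)u\|_2^2\ge0$ gives
\cite[Theorem 2.9]{AHS}
\begin{equation}\label{eq:AHS}
 Q(u)\ge\kappa\Big|\int_\Omega\curl A\,|u|^2\,dx\Big|\,,\qquad u\in H^1_0(\Omega,\C)\,.
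\end{equation}
Second, $\Theta_0$ is by definition the ground state energy of the magnetic
Neumann Laplacian with unit field in the half-plane
$\R^2_+=\{(s,\rho):\rho>0\}$. By scaling and conjugation, for $H\in\R$ and
$v\in H^1(\R^2_+,\C)$ with bounded support,
\begin{equation}\label{eq:deGennes}
 \|(\pa_s+iH\rho)v\|_2^2+\|\pa_\rho v\|_2^2\ge\Theta_0|H|\,\|v\|_2^2\,.
\end{equation}
Third, Ladyzhenskaya's inequality $\|f\|_4^4\le C\|f\|_2^2\|f\|_{H^1}^2$ for
$f=|u|$, and the diamagnetic inequality $|\nabla|u||\le|\nabla_{\kappa A}u|$,
give
\begin{equation}\label{eq:Lad}
 \|u\|_4^4\le C(\Omega)\,\|u\|_2^2\,\big(Q(u)+\|u\|_2^2\big)\,.
\end{equation}
Finally, for every real Lipschitz function $\zeta$,
\begin{equation}\label{eq:IMS}
 \Re\langle\nabla_{\kappa A}u,\nabla_{\kappa A}(\zeta^2u)\rangle
 =Q(\zeta u)-\|u\nabla\zeta\|_2^2\,.
\end{equation}

In the next statement $A$ is an arbitrary potential, and $b$ is defined by
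\eqref{eq:b}.

\begin{proposition}\label{prop:lower}
Let $|h_j|>1$ and let $D\subset\widehat\omega_j$ be compact. There are
positive constants $\delta$, $C$, $\kappa_0$ such that
\begin{equation}\label{eq:lower}
 Q(u)\ge\big[(1+\delta)\kappa^2-C\|b\|_4^4\big]\,\|u\|_2^2
\end{equation}
for all $\kappa\ge\kappa_0$, all $A\in H^1(\Omega,\R^2)$ with
$b\in L^4(\Omega)$, and all $u\in H^1(\Omega,\C)$ that vanish on
$\pa\Omega_c$ and outside $D$.
\end{proposition}

\begin{proof}
Choose $\delta>0$ so that $(-1)^jB_n\ge1+4\delta$ on $D$. If
$|h_j|>1/\Theta_0$, require also that $\Theta_0|h_j|\ge1+4\delta$. Set
\begin{displaymath}
 \Eg(u)=\kappa\,\|b\|_4\,\|u\|_2\,\|u\|_4\,.
\end{displaymath}
Throughout the proof $u$ is as in the statement and $\kappa$ is large.
\vspace{1ex}

{\it Step 1: Show that, if $u\in H^1_0(\Omega,\C)$, then}
\begin{equation}\label{eq:interior}
 Q(u)\ge(1+4\delta)\kappa^2\|u\|_2^2-\Eg(u)\,.
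\end{equation}
Since $(-1)^j\curl A\ge(1+4\delta)\kappa-|b|$ on $D$, this follows from
\eqref{eq:AHS} and H\"older's inequality.
\vspace{1ex}

{\it Step 2: Let $|h_j|>1/\Theta_0$, fix $L>0$, and put $r=L/\kappa$. Show
that, if $u$ vanishes where $\dist(x,\pa\Omega_{i,j})\ge r$, then}
\begin{equation}\label{eq:boundary}
 Q(u)\ge(1+3\delta)\kappa^2\|u\|_2^2-CL\,\Eg(u)\,.
\end{equation}
Here $o(1)$ will denote quantities that tend to $0$ as $\kappa\to\infty$,
uniformly in $A$, $u$ and the point considered.

Parametrize $\pa\Omega_{i,j}$ by arclength as $\gamma(s)$, $0<s<\ell$, with
$\Omega$ on the left. Let $n(s)$ be the inward normal and $k(s)$ the
curvature. By (R1), for small $r$ the map $X(s,\rho)=\gamma(s)+\rho\,n(s)$ is
a $C^2$ diffeomorphism from the rectangle $P=(0,\ell)\times(0,r)$ onto
$\{x\in\Omega:\dist(x,\pa\Omega_{i,j})<r\}$. It sends the sides $s=0$ and
$s=\ell$ into $\pa\Omega_c$. The vectors $\pa_sX$ and $\pa_\rho X$ are
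orthogonal, with lengths $g=1-k\rho=1+o(1)$ and $1$.

Let $\tilde A=(DX)^T(A\circ X)$ be the pull-back of $A$. Since $B_n$ is
continuous and equals $h_j$ on $\pa\Omega_{i,j}$,
\begin{displaymath}
 \kappa\curl\tilde A=\kappa g\,(\curl A)\circ X=\kappa^2h_j+\beta\,,\qquad
 |\beta|\le o(1)\kappa^2+2\kappa\,|b\circ X|\,.
\end{displaymath}
Put $R(s,\rho)=\int_0^\rho\beta(s,\rho')\,d\rho'$. The fields $\kappa\tilde A$
and $(-\kappa^2h_j\rho-R,\,0)$ belong to $L^4(P)$ and have the same curl. The
first minus the second is therefore the gradient of some
$\theta\in W^{1,4}(P)$. The function $v=e^{-i\theta}(u\circ X)$ belongs to
$H^1(P)$, and a change of variables gives
\begin{displaymath}
 Q(u)=(1+o(1))\Big[\|(\pa_s+i\kappa^2h_j\rho+iR)v\|_2^2+\|\pa_\rho v\|_2^2\Big]\,.
\end{displaymath}
Now $v$ vanishes on the sides $s=0$, $s=\ell$ and $\rho=r$, so its extension
by zero belongs to $H^1(\R^2_+)$. By \eqref{eq:deGennes} and the triangle
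inequality,
\begin{displaymath}
 (1+o(1))\,Q(u)^{1/2}\ge(\Theta_0|h_j|)^{1/2}\kappa\|v\|_2-\|Rv\|_2\,.
\end{displaymath}
To bound the last term, note that
\begin{displaymath}
 |R|\le o(1)\kappa^2r+2\kappa\int_0^r|b\circ X(s,\rho')|\,d\rho'\,.
\end{displaymath}
By H\"older's inequality, the $L^4(P)$ norm of this integral is at most
$r\|b\circ X\|_4$. Since $\kappa r=L$, it follows that
\begin{displaymath}
 \|Rv\|_2\le o(1)\kappa\|v\|_2+2L\,\|b\circ X\|_4\|v\|_4\,.
\end{displaymath}
Composition with $X$ changes $L^p$ norms by a factor $1+o(1)$, and
$\Theta_0|h_j|\ge1+4\delta$. Hence, for large $\kappa$,
\begin{displaymath}
 Q(u)^{1/2}\ge(1+3\delta)^{1/2}\kappa\|u\|_2-3L\,\|b\|_4\|u\|_4\,.
\end{displaymath}
For nonnegative numbers, $a_0\ge a_1-a_2$ implies $a_0^2\ge a_1^2-2a_1a_2$.
This gives \eqref{eq:boundary}.
\vspace{1ex}

{\it Step 3: Show that, in all cases,}
\begin{equation}\label{eq:glued}
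 Q(u)\ge(1+2\delta)\kappa^2\|u\|_2^2-C\Eg(u)\,.
\end{equation}
If $|h_j|\le1/\Theta_0$, then $D$ does not meet $\overline{\pa\Omega_i}$. Thus
$u\in H^1_0(\Omega,\C)$ and Step~1 applies. Otherwise take
$L=\pi/(2\sqrt\delta)$ and set
\begin{displaymath}
 \chi_1=\sin\vartheta\,,\qquad\chi_2=\cos\vartheta\,,\qquad
 \vartheta(x)=\frac\pi2\min\Big(1,\frac{\dist(x,\pa\Omega_{i,j})}{r}\Big)\,.
\end{displaymath}
Then $\chi_1^2+\chi_2^2=1$ and
$|\nabla\chi_1|^2+|\nabla\chi_2|^2\le\delta\kappa^2$, so \eqref{eq:IMS} yields
\begin{displaymath}
 Q(u)\ge Q(\chi_1u)+Q(\chi_2u)-\delta\kappa^2\|u\|_2^2\,.
\end{displaymath}
Apply Step 1 to $\chi_1u$ and Step 2 to $\chi_2u$. Since $\Eg(\chi_1u)$ and
$\Eg(\chi_2u)$ are at most $\Eg(u)$, we obtain \eqref{eq:glued}.
\vspace{1ex}

{\it Step 4: Deduce \eqref{eq:lower}.}
\vspace{1ex}

We may assume $Q(u)\le(1+\delta)\kappa^2\|u\|_2^2$, as there is nothing to
prove otherwise. Then $\|u\|_4\le C\kappa^{1/2}\|u\|_2$ by \eqref{eq:Lad}.
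Young's inequality with exponents $4/3$ and $4$ now gives
\begin{displaymath}
 C\Eg(u)\le C'\kappa^{3/2}\|b\|_4\|u\|_2^2
 \le\big(\delta\kappa^2+C''\|b\|_4^4\big)\|u\|_2^2\,.
\end{displaymath}
Inserting this in \eqref{eq:glued} completes the proof.
\end{proof}

\section{Energy Inequalities and Steady States}\label{sec:3}

In this section $(\psi,A,\phi)$ is a solution of \eqref{eq:GL} which either
is time-independent or satisfies $\|\psi(0,\cdot)\|_\infty\le1$. Differential
inequalities hold for almost every $t$. We shall multiply (\ref{eq:GL}a) by
real multiples of $\bar\psi$, integrate, and take the real part. The term
$i\kappa\phi\psi$ then disappears, and by (\ref{eq:GL}c,d) there is no
boundary term. In particular, for a real Lipschitz function $\zeta(x)$, the
multiplier $\zeta^2\bar\psi$ and \eqref{eq:IMS} give
\begin{equation}\label{eq:weighted}
 \frac12\frac d{dt}\|\zeta\psi\|_2^2+Q(\zeta\psi)
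 \le\kappa^2\|\zeta\psi\|_2^2+\|\psi\nabla\zeta\|_2^2\,.
\end{equation}

The first lemma controls the induced field.

\begin{lemma}\label{lem:energy}
We have $|\psi|\le1$. Moreover, the function
\begin{displaymath}
 E(t)=\frac1c\|b\|_2^2+\frac1{2\kappa^2}\|\psi\|_2^2
\end{displaymath}
is locally absolutely continuous and satisfies
\begin{equation}\label{eq:energy}
 E'+\|\nabla b\|_2^2\le|\Omega|\,.
\end{equation}
\end{lemma}

\begin{proof}
The first assertion is the usual maximum principle. Let $w=(|\psi|-1)_+$ and
use the multiplier $f(|\psi|)\bar\psi$, where $f(\xi)=(1-1/\xi)_+$. Since $f$
is nonnegative and nondecreasing, the kinetic term is nonnegative. Therefore
\begin{displaymath}
 \frac12\frac d{dt}\|w\|_2^2\le\kappa^2\int_\Omega(1-|\psi|^2)|\psi|\,w\,dx
 \le-\kappa^2\|w\|_2^2\,.
\end{displaymath}
This forces $w\equiv0$, whether $w$ is time-independent or vanishes at $t=0$.

Next we take the $L^2$ product of (\ref{eq:GL}b) with $\nabla_\perp b$.
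Because $b\in H^1_0(\Omega)$ and $B_n$ is harmonic, $\nabla_\perp b$ is
orthogonal to both $\nabla\phi$ and $\nabla_\perp B_n$. By \eqref{eq:class}
we have $\pa_tb=\curl\pa_tA\in L^2_\loc([0,\infty);H^{-1})$. Hence
$\|b\|_2^2$ is locally absolutely continuous \cite[\S5.9.2]{Evans}, and
\begin{displaymath}
 \langle\pa_tA,\nabla_\perp b\rangle=\langle\pa_tb,b\rangle_{H^{-1},H^1_0}
 =\frac12\frac d{dt}\|b\|_2^2\,.
\end{displaymath}
Using $|\psi|\le1$ we obtain
\begin{displaymath}
 \frac1{2c}\frac d{dt}\|b\|_2^2+\|\nabla b\|_2^2
 \le\frac1\kappa Q(\psi)^{1/2}\|\nabla b\|_2
 \le\frac1{2\kappa^2}Q(\psi)+\frac12\|\nabla b\|_2^2\,.
\end{displaymath}
By \eqref{eq:weighted} with $\zeta=1$,
\begin{displaymath}
 \frac1{\kappa^2}Q(\psi)\le|\Omega|-\frac1{2\kappa^2}\frac d{dt}\|\psi\|_2^2\,.
\end{displaymath}
The last two inequalities give \eqref{eq:energy}.
\end{proof}

The second lemma is the Agmon estimate in differential form.

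\begin{lemma}\label{lem:agmon}
Let $|h_j|>1$ and let $K\subset\widehat\omega_j$ be compact. There are
positive constants $\alpha$, $\delta$, $C_0$, $\kappa_0$, depending only on
$\Omega$, $J$, $h_{ex}$ and $K$, with the following property. For each
$\kappa\ge\kappa_0$ there is a Lipschitz function $\zeta(x)$ such that
$y(t)=\|\zeta\psi(t,\cdot)\|_2^2$ satisfies
\begin{equation}\label{eq:K}
 \int_K|\psi|^2\,dx\le4e^{-\alpha\kappa}\,y
\end{equation}
and
\begin{equation}\label{eq:agmon}
 y'+\big(\delta\kappa^2-C_0\|b\|_4^4\big)\,y\le\delta\kappa^2|\Omega|\,.
\end{equation}
\end{lemma}

\begin{proof}
Choose $d>0$ so that $D=\{x\in\overline\Omega:\dist(x,K)\le d\}$ lies in
$\widehat\omega_j$, and let $\delta$ be given by Proposition \ref{prop:lower}
for this set. Define
\begin{displaymath}
 \zeta(x)=\exp\Big(\tfrac12\sqrt\delta\,\kappa\,\big(d-\dist(x,K)\big)_+\Big)-1\,,
 \qquad\alpha=\sqrt\delta\,d\,.
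\end{displaymath}
On $K$ we have $\zeta=e^{\alpha\kappa/2}-1\ge\frac12e^{\alpha\kappa/2}$ for
large $\kappa$, which proves \eqref{eq:K}. Furthermore,
\begin{displaymath}
 |\nabla\zeta|^2\le\frac\delta4\kappa^2(1+\zeta)^2\le\frac\delta2\kappa^2(1+\zeta^2)\,.
\end{displaymath}
As $|\psi|\le1$, \eqref{eq:weighted} becomes
\begin{displaymath}
 \frac12y'+Q(\zeta\psi)\le\Big(1+\frac\delta2\Big)\kappa^2y+\frac\delta2\kappa^2|\Omega|\,.
\end{displaymath}
The function $\zeta\psi$ vanishes on $\pa\Omega_c$ and outside $D$, and
$b\in H^1_0\subset L^4$ for almost every $t$. Applying \eqref{eq:lower} to
$\zeta\psi$ gives \eqref{eq:agmon}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:steady}]
For a steady state $E'=y'=0$. By \eqref{eq:energy} and the Sobolev inequality
in $H^1_0(\Omega)$, we have $\|b\|_4\le C(\Omega)$. Thus
$C_0\|b\|_4^4\le\delta\kappa^2/2$ for large $\kappa$, and \eqref{eq:agmon}
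gives $y\le2|\Omega|$. Now \eqref{eq:steady} follows from \eqref{eq:K}.
\end{proof}

\section{Time-Dependent Solutions}\label{sec:4}

We now take a solution with $\|\psi(0,\cdot)\|_\infty\le1$ and assume
$\Lambda^{-1}\le c\le\Lambda\kappa^2$. In place of a bound on $\|b\|_4$ at
each time, we use the following bound in the mean.

\begin{lemma}\label{lem:mean}
There are $M=M(\Omega,\Lambda)$ and a time $T$, which may depend on the
solution, such that
\begin{equation}\label{eq:mean}
 \int_s^t\|b\|_4^4\,dt'\le M(1+t-s)\,,\qquad T\le s\le t\,.
\end{equation}
\end{lemma}

\begin{proof}
Let $\lambda$ be the first Dirichlet eigenvalue of $-\Delta$ in $\Omega$. Then
\begin{displaymath}
 \|\nabla b\|_2^2\ge\lambda\|b\|_2^2\ge c\lambda\Big(E-\frac{|\Omega|}{2\kappa^2}\Big)\,,
\end{displaymath}
so that \eqref{eq:energy} implies
$E'+c\lambda E\le|\Omega|\big(1+c\lambda/(2\kappa^2)\big)$. Consequently there
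is a time $T$ such that
\begin{displaymath}
 E(t)\le E_0:=|\Omega|\Big(\frac1{c\lambda}+\frac1{\kappa^2}\Big)\,,\qquad t\ge T\,.
\end{displaymath}
By the assumption on $c$, both $E_0$ and $cE_0$ are bounded in terms of
$\Omega$ and $\Lambda$. For $T\le s\le t$, the definition of $E$ and
\eqref{eq:energy} give
\begin{displaymath}
 \|b(t,\cdot)\|_2^2\le cE_0\,,\qquad
 \int_s^t\|\nabla b\|_2^2\,dt'\le E_0+|\Omega|(t-s)\,.
\end{displaymath}
Ladyzhenskaya's inequality $\|b\|_4^4\le C\|b\|_2^2\|\nabla b\|_2^2$ in
$H^1_0(\Omega)$ then yields \eqref{eq:mean}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:time}]
Let $y$ be as in Lemma \ref{lem:agmon}, and take $\kappa$ so large that
$C_0M\le\delta\kappa^2/2$. By \eqref{eq:mean}, for $T\le s\le t$,
\begin{displaymath}
 \exp\Big(-\int_s^t\big(\delta\kappa^2-C_0\|b\|_4^4\big)\,dt'\Big)
 \le e^{C_0M}e^{-\delta\kappa^2(t-s)/2}\,.
\end{displaymath}
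Gronwall's lemma applied to \eqref{eq:agmon} therefore gives
\begin{displaymath}
 y(t)\le e^{C_0M}\Big(y(T)\,e^{-\delta\kappa^2(t-T)/2}+2|\Omega|\Big)\,,\qquad t\ge T\,.
\end{displaymath}
Letting $t\to\infty$ and using \eqref{eq:K}, we obtain \eqref{eq:time} with
$C=8|\Omega|e^{C_0M}$.
\end{proof}

\end{document}
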